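\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def \Z {\mathbb Z}
\def \R {\mathbb R}
\def \P {\mathbb P}
\def \G {\mathcal G}
\def \one {\mathbf 1}

\numberwithin{equation}{section}

\title[Subshifts uncorrelated to an aperiodic sequence]{A short construction of
almost full entropy subshifts uncorrelated to an aperiodic sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Downarowicz and Serafin proved that a bounded sequence whose averages along
arithmetic progressions vanish, such as the M\"obius function, is uncorrelated to
some subshifts on $N$ symbols with entropy as near to $\log N$ as desired. We give a
short proof. The blocks of the subshift are selected by the correlation of the
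sequence with their deviations from a periodic mean. One application of the basic
Hoeffding inequality then suffices, the block lengths do not depend on the sequence,
and arithmetic progressions are needed only in the last step.
\end{abstract}
\maketitle

\section{Introduction}

A bounded sequence $y=(y_n)_{n\ge1}$ of real numbers is called \emph{aperiodic} if
\begin{equation}\label{arp}
\lim_n\frac1n\sum_{i=1}^n y_{it+l}=0\qquad\text{for all integers $t\ge1$, $l\ge0$.}
\end{equation}
The motivating example is the M\"obius function $\mu$ (see \cite{sarnak}). After
rescaling, we have $|y_n|\le1$ for every $n$, and we keep this normalization
throughout.

\begin{defn}
Let $T$ be a continuous self-map of a compact metric space $X$. The system $(X,T)$
is \emph{uncorrelated} to $y$ if, whenever $f:X\to\R$ is continuous, the averages
$$
\frac1n\sum_{i=1}^n f(T^ix)\,y_i
$$
tend to zero at every $x\in X$. It is \emph{uniformly uncorrelated} to $y$ if, for
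each $f$, they do so uniformly in $x$.
\end{defn}

Sarnak \cite{sarnak} conjectured that zero topological entropy implies uncorrelation
to $\mu$. Many systems of positive entropy do correlate with $\mu$, among them
subshifts of finite type \cite{K}. Nevertheless, the converse of the conjecture is
false. Sarnak credits an unpublished example to Bourgain, and the first published
ones are due to Downarowicz and Serafin \cite{DS}: for any aperiodic $y$ they built
subshifts of almost full entropy which are uncorrelated to $y$. In \cite{DS2} they
noted that the uncorrelation is uniform and refined the same construction to obtain
strict ergodicity. We know of no other proof.

The purpose of this note is to prove the theorem of \cite{DS} more simply. We take
the general scheme from that paper: the blocks of each generation are those
concatenations of blocks of the previous one which pass a correlation test against
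many windows of $y$, and they are counted using Hoeffding's inequality and a union
bound. The entropy computation, and the observation that discarding few blocks
changes expectations little, also come from there.

The test in \cite{DS} asks for the correlation itself to be small. Its expected
value must therefore be shown to be small at every step, although \eqref{arp} comes
with no rate of convergence. This is achieved there by an induction on three
interlocked estimates, involving an auxiliary ``reference step'', slowly growing
multipliers adapted to $y$, a recursive bound on variances, and a variance-sensitive
form of Hoeffding's inequality.

Here we \emph{subtract the expected value before testing}. (A centered test is used
in \cite{DS2} for a different purpose, namely to control frequencies of words.)
Nearly all concatenations pass such a test, whatever the bounded sequence $y$ is, and
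none of the devices just listed is needed. The subtracted means are periodic
sequences and they converge uniformly, so \eqref{arp} disposes of them once the
subshift has been built.

\section{Preliminaries}

Let $\Lambda$ be an alphabet of $N$ symbols and let $T$ be the left shift on
$\Lambda^\Z$. A \emph{subshift} is a nonempty closed set $\Sigma\subset\Lambda^\Z$
with $T\Sigma=\Sigma$. Its entropy is
\begin{equation}\label{ent}
h(\Sigma)=\lim_n\tfrac1n\log\#\mathcal B_n(\Sigma)
=\inf_n\tfrac1n\log\#\mathcal B_n(\Sigma),
\end{equation}
where $\mathcal B_n(\Sigma)$ is the set of blocks of length $n$ occurring in
$\Sigma$. Deleting the negative coordinates preserves both entropy and (uniform)
uncorrelation, so the unilateral case of the theorem follows from the bilateral one.

Positions in a finite block are numbered from $0$. For a word $w\in\Lambda^r$,
$r\ge1$, and a sequence or block $x$, put $\one_w(x,i)=1$ if
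$(x_i,\dots,x_{i+r-1})=w$, and $\one_w(x,i)=0$ otherwise. The functions
$x\mapsto\one_w(x,s)$, $s\in\Z$, are the indicators of cylinders and span a dense
subspace of $C(\Sigma)$. As $y$ is bounded and $T^s\Sigma=\Sigma$, the subshift is
uniformly uncorrelated to $y$ provided that
\begin{equation}\label{goal}
\lim_n\,\sup_{x\in\Sigma}\Bigl|\frac1n\sum_{i=1}^n\one_w(x,i)\,y_i\Bigr|=0
\qquad\text{for every word $w$.}
\end{equation}

We use two facts from probability. The first is that, for events $A$ and $E$ with
$\P(E)>0$,
\begin{equation}\label{cond}
|\P(A\mid E)-\P(A)|\le\P(E^c),
\end{equation}
since both $\P(A\mid E)$ and $\P(A)$ lie between $\P(A\cap E)$ and
$\P(A\cap E)+\P(E^c)$. The second is the basic form of Hoeffding's inequality.

\begin{thm}[{\cite[Theorem 2]{H63}}]\label{hoeff}
If $\mathsf X_1,\dots,\mathsf X_m$ are independent random variables with mean zero
and values in $[-c,c]$, then for all $t>0$
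$$
\P\{|\mathsf X_1+\dots+\mathsf X_m|\ge t\}\le2\exp\Bigl(-\frac{t^2}{2mc^2}\Bigr).
$$
\end{thm}

\section{The main result}

\begin{thm}[Downarowicz--Serafin]\label{main}
For every aperiodic sequence $y$, every integer $N\ge2$ and every $\epsilon>0$, some
subshift $\Sigma$ on $N$ symbols satisfies $h(\Sigma)\ge\log N-\epsilon$ and is
uncorrelated to $y$, even uniformly.
\end{thm}

\begin{proof}
Choose an integer $L_0\ge\max\{N,300\}$ so large that the lengths defined by
$L_{k+1}=L_k^4$ satisfy $\sum_{k\ge1}(\log2)/L_k\le\epsilon$. We construct families
of blocks $\G_k\subset\Lambda^{L_k}$, starting from $\G_0=\Lambda^{L_0}$.

Suppose that $\G_k$ is defined and nonempty, and abbreviate $L=L_k$. Let $\P_k$ be
the law of the random sequence $x\in\Lambda^\Z$ obtained by filling the intervals
$[tL,(t+1)L)$, $t\in\Z$, with independent, uniformly chosen blocks from $\G_k$. For
a word $w$, the sequence
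$$
p_k^w(i)=\P_k\{\one_w(x,i)=1\}\qquad(i\in\Z)
$$
has period $L$ and values in $[0,1]$. We let $\G_{k+1}$ consist of those
concatenations $B$ of $L^3$ blocks from $\G_k$ which pass the following test:
\begin{enumerate}
\item[(R)] for all words $w$ of length $r\le k$ and all $1\le j\le L^{20}$, the sum
$$
S_{w,j}(B)=\sum_{\substack{0\le i<L^4\\ (i\bmod L)\,\le\,L-r}}
\bigl(\one_w(B,i)-p_k^w(i)\bigr)\,y_{j+i}
$$
has absolute value at most $L^3$.
\end{enumerate}
The restriction on $i\bmod L$ means that the positions $i,\dots,i+r-1$ lie within
one of the $L^3$ components of $B$. It excludes $(r-1)L^3$ values of $i$.

Part (A) of the next lemma shows that $\G_{k+1}$ is nonempty, so the construction
continues indefinitely. Let $\Sigma_k$ be the subshift formed by all bilateral
concatenations of blocks from $\G_k$, in any alignment. These subshifts decrease, and
we put $\Sigma=\bigcap_k\Sigma_k$.

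\begin{lem}
The following statements hold for every $k\ge0$. In {\rm(B)} and {\rm(C)}, $w$ is any
word of length $r\le k$.
\begin{enumerate}
\item[(A)] Among the concatenations of $L_k^3$ blocks from $\G_k$, the proportion
failing {\rm(R)} is at most $1/L_k$.
\item[(B)] $|p_{k+1}^w(i)-p_k^w(i)|\le2/L_k$ for all $i\in\Z$.
\item[(C)] If $x\in\Sigma$ and $L_k^5\le n<L_{k+1}^5$, then for some $a\in\Z$
$$
\Bigl|\frac1n\sum_{i=1}^n\bigl(\one_w(x,i)-p_k^w(i-a)\bigr)\,y_i\Bigr|
\le\frac{r+2}{L_k}.
$$
\end{enumerate}
\end{lem}

\begin{proof}
We continue to write $L=L_k$.

(A) Choose the concatenation $B$ uniformly at random and group the terms of
$S_{w,j}(B)$ by the component containing $i$. This gives $L^3$ independent variables
with values in $[-L,L]$, and each has mean zero by the definition of $p_k^w$. By
Theorem~\ref{hoeff},
$$
\P\{|S_{w,j}(B)|>L^3\}\le2\exp\Bigl(-\frac{L^6}{2L^3L^2}\Bigr)=2e^{-L/2}.
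$$
The test involves $L^{20}$ values of $j$ and fewer than $N^{k+1}\le L_0^{4^k}=L$
words. Hence it is failed with probability at most $2L^{21}e^{-L/2}$, which is less
than $1/L$ for $L\ge300$.

(B) Under both $\P_k$ and $\P_{k+1}$, the blocks occupying the intervals
$[tL^4,(t+1)L^4)$ are independent. Their law under $\P_{k+1}$ is their law under
$\P_k$ conditioned on passing (R). The positions $i,\dots,i+r-1$ meet one or two of
these intervals; let $E$ be the event that the corresponding one or two blocks pass
(R). Then $p_{k+1}^w(i)=\P_k(\one_w(x,i)=1\mid E)$, and $\P_k(E^c)\le2/L$ by (A). Now
apply \eqref{cond}.

(C) Since $x\in\Sigma_{k+1}$, there is an $a$ such that a block from $\G_{k+1}$
starts in $x$ at every position $j\equiv a\pmod{L^4}$. Consider one such block $B$
lying entirely within $[1,n]$. Its starting position satisfies $1\le j\le n<L^{20}$,
and $p_k^w(j+i-a)=p_k^w(i)$ by periodicity. So the positions covered by $B$
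contribute $S_{w,j}(B)$ to the sum in (C), together with $(r-1)L^3$ further terms.
Every term has absolute value at most $1$, so by (R) this contribution is at most
$rL^3$ in absolute value. There are at most $n/L^4$ such blocks, and they cover all
of $[1,n]$ except at most $2L^4\le2n/L$ positions. The whole sum is therefore bounded
by $(r+2)n/L$.
\end{proof}

We first estimate the entropy. By (A), $\#\G_{k+1}\ge\frac12(\#\G_k)^{L_{k+1}/L_k}$,
and induction gives
$$
h(\Sigma_k)\ge\frac{\log\#\G_k}{L_k}\ge\log N-\sum_{s=1}^k\frac{\log2}{L_s}
\ge\log N-\epsilon.
$$
For each $n$, compactness yields $\mathcal B_n(\Sigma)=\mathcal B_n(\Sigma_k)$ when
$k$ is large. By \eqref{ent}, it follows that $h(\Sigma)\ge\log N-\epsilon$.

To verify \eqref{goal}, fix a word $w$ of length $r$ and an integer $q\ge r$. Given
$x\in\Sigma$ and $n\ge L_q^5$, apply (C) with the $k\ge q$ for which
$L_k^5\le n<L_{k+1}^5$. By (B), replacing $p_k^w$ with $p_q^w$ costs at most
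$\sum_{s\ge q}2/L_s\le4/L_q$. Thus, for some $a$,
\begin{equation}\label{approx}
\Bigl|\frac1n\sum_{i=1}^n\bigl(\one_w(x,i)-p_q^w(i-a)\bigr)\,y_i\Bigr|
\le\frac{r+6}{L_q}.
\end{equation}
The number $p_q^w(i-a)\in[0,1]$ is constant as $i$ runs through a residue class
modulo $L_q$, so
$$
\sup_{x\in\Sigma}\Bigl|\frac1n\sum_{i=1}^n\one_w(x,i)\,y_i\Bigr|
\le\frac{r+6}{L_q}+\sum_{l=0}^{L_q-1}\,
\Bigl|\frac1n\sum_{\substack{1\le i\le n\\ i\equiv l\ (\mathrm{mod}\ L_q)}}y_i\Bigr|.
$$
By \eqref{arp}, the sum over $l$ tends to zero as $n\to\infty$. Since $q$ can be
taken arbitrarily large, \eqref{goal} follows.
\end{proof}

\begin{rem}
The same argument gives the strictly ergodic version proved in \cite{DS2}. Impose (R)
for the constant sequence $1$ as well as for $y$. This doubles the failure bound in
the proof of (A) to $4L^{21}e^{-L/2}$, which is still less than $1/L$. Aperiodicity
was not used in deriving \eqref{approx}, so that inequality now also holds with every
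$y_i$ replaced by $1$. Letting $n\to\infty$, we see that every invariant probability
measure on $\Sigma$ gives the cylinder of $w$ a mass within $(r+6)/L_q$ of the
average of $p_q^w$ over a period. As $w$ and $q\ge r$ are arbitrary, there is only one
such measure. Its support is strictly ergodic and uniformly uncorrelated to $y$, and
has entropy $h(\Sigma)$ by the variational principle.
\end{rem}

\end{document}
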